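\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathcal{B}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Optimal Augmentation for Bipartite Componentwise $k$-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of adding the fewest edges to a bipartite graph, keeping it bipartite, so that each connected component becomes $k$-vertex-connected or remains an isolated vertex. Hsu and Kao solved the case $k=2$. We solve the problem for every $k$ in $f(k)\,n^{O(1)}$ time. The algorithm rests on a min--max formula for making the whole graph $k$-connected, which holds whenever its value is at least $20k^3$. When $k$ is part of the input, the problem is NP-complete, even for graphs that are already $(k-1)$-connected.
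\end{abstract}

\section{Introduction}

The study of connectivity augmentation goes back to Eswaran and Tarjan~\cite{ET}. Suppose first that any edge may be added. Jackson and Jord\'an~\cite{JJ} showed that a graph can be optimally made $k$-vertex-connected in polynomial time for each fixed $k$, and they gave a min--max formula for the case where the optimum is large compared with $k$. V\'egh~\cite{Vegh} gave a polynomial-time algorithm for raising the vertex connectivity by one, for arbitrary $k$. If the permitted edges are listed in the input, the problem is NP-hard already for $k=2$, but Korhonen and Thorup~\cite{KT} recently solved it efficiently when both $k$ and the number of new edges are small.

Between these two settings lies the requirement that a bipartite graph stay bipartite. For edge connectivity, this problem was solved by Bang-Jensen, Gabow, Jord\'an and Szigeti~\cite{BGJS}; see also~\cite{BGS,Huang}. For vertex connectivity, Hsu and Kao~\cite{HK}, motivated by the protection of statistical tables, gave a formula and a linear-time algorithm for componentwise biconnectivity. We know of no earlier exact algorithm for any $k\ge3$.

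This paper treats every $k$. We extend the formula of Hsu and Kao to all $k$ when the optimum is large, and we obtain an algorithm whose running time is polynomial with an exponent independent of $k$. We also show that the problem is NP-complete for unbounded $k$, even when the connectivity is to be raised by one. Thus V\'egh's algorithm has no bipartite counterpart unless $\mathrm{P}=\mathrm{NP}$. A similar picture is known for edge-connectivity augmentation that preserves simplicity~\cite{BJ}. Two questions remain open. Our running time is not linear, so the algorithm of~\cite{HK} is still the faster one for $k=2$. Also, we locate the threshold for the formula only between $k^2/4$ and $20k^3$.

Section~\ref{sec:def} defines the problems and states the results. Section~\ref{sec:upper} proves the upper bound in the formula. Section~\ref{sec:alg} gives the algorithms, and Section~\ref{sec:np} proves NP-completeness.

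\section{The problems, basic notions, and main results}\label{sec:def}

All graphs are undirected and simple.

\subsection{The augmentation problems}

A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected after the deletion of any set of fewer than $k$ vertices. It is \emph{componentwise $k$-connected} if each component is $k$-connected or is an isolated vertex.

Throughout, $k\ge2$, and $G=(A,B,E)$ is a bipartite graph with vertex set $V=A\cup B$ and $n=|V|$. An edge is \emph{legal} if it joins $A$ to $B$ and is not in $E$. A set $F$ of legal edges is a \emph{$k$-connector} if $G+F$ is $k$-connected, and a \emph{componentwise $k$-connector} if $G+F$ is componentwise $k$-connected. It is \emph{optimal} if it has the fewest edges. We write $\opt(G)$ for the size of an optimal $k$-connector.

A $k$-connected bipartite graph has at least $k$ vertices in each class. We therefore assume $|A|,|B|\ge k$, in which case the set of all legal edges is a $k$-connector.

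\subsection{Basic notions}

Let $H$ be a graph on $V$ and let $Z\subseteq V$. Then $N_H(Z)$ is the set of vertices outside $Z$ with a neighbor in $Z$, and we say that $Z$ is \emph{adjacent} to these vertices. Put
\[N_H[Z]=Z\cup N_H(Z),\qquad \gamma_H(Z)=|N_H(Z)|,\qquad Z^*=V-N_H[Z].\]
The degree of $v$ is $d_H(v)$. We omit the subscript when the graph is clear.

A \emph{separation} is a pair $(U,W)$ of disjoint nonempty sets, its \emph{sides}, with no edge between them. Its \emph{separator} is $V-U-W$, and its \emph{order} is the size of the separator. A pair of vertices \emph{crosses} it if one lies in each side. Two separations $(U,W)$ and $(U',W')$ with separators $S$ and $S'$ have four \emph{corners}. The corner $U\cap U'$ is \emph{opposite} to $W\cap W'$, and $U\cap W'$ is opposite to $W\cap U'$. The \emph{border} of $U\cap U'$ is $(S\cap U')\cup(S\cap S')\cup(U\cap S')$, and the other borders are defined likewise.

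\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item The neighbors of a corner lie in its border. The sizes of the borders of two opposite corners add up to $|S|+|S'|$.
\item $\gamma(Z\cap Z')+\gamma(Z\cup Z')\le\gamma(Z)+\gamma(Z')$ for all $Z,Z'$.
\item In a bipartite graph of minimum degree at least $k$, each side of a separation of order less than $k$ meets both classes and has more than $k$ vertices.
\item If two separations have order less than $k$ and all four sides have more than $k$ vertices, then some two opposite corners are nonempty.
\end{enumerate}
\end{lemma}
\begin{proof}
Statements 1 and 2 are standard and follow by counting the contribution of each vertex. For Statement 3, each vertex of a side $U$ has a neighbor in $U$, so $U$ meets both classes. Hence $|U\cap A|\ge k-|S\cap A|$ and $|U\cap B|\ge k-|S\cap B|$, which gives $|U|>k$. For Statement 4, no side is contained in the other separator. So if a corner is empty, the two corners that share a side with it are nonempty, and they are opposite.
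\end{proof}

We use four quantities. The first two are
\[t_A=\sum_{a\in A}\max\{0,k-d_G(a)\},\qquad t_B=\sum_{b\in B}\max\{0,k-d_G(b)\}.\]
The third, $t$, is the maximum of $\sum_i(k-\gamma_G(Z_i))$ over all families of disjoint nonempty sets $Z_i\subseteq V$. For the fourth, let $\omega(S)$ be the number of components of $G-S$, let $\delta(S)=\max_{x\in S}\max\{0,k-d_G(x)\}$, and put
\[\beta=\max_{|S|=k-1}\bigl(\omega(S)-1+\delta(S)\bigr).\]
Finally, let
\[\eta_0=\max\{t_A,\ t_B,\ \lceil t/2\rceil\},\qquad \eta(G)=\max\{\eta_0,\beta\}.\]
Bounds of the types $\lceil t/2\rceil$ and $\beta$ are familiar from the unconstrained problem~\cite{JJ}. If $k=2$ and $G$ is connected but not biconnected, then $t$ counts the pendant blocks and $\eta(G)$ is the bound of~\cite{HK}.

Following the method of Frank~\cite{Frank}, we first decide where the new edges should end. A \emph{demand} is a function $g:V\to\mathbb{Z}_{\ge0}$ with $\gamma_G(Z)+g(Z)\ge k$ for all nonempty $Z$, where $g(Z)=\sum_{v\in Z}g(v)$. It is \emph{minimal} if no value can be lowered.

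\begin{lemma}\label{lem:demand}\leavevmode
\begin{enumerate}
\item Let $g$ be a minimal demand. Then $g(V)=t$, and each $v$ with $g(v)>0$ lies in a set $T_v$ with $\gamma_G(T_v)+g(T_v)=k$. In particular, $g(v)\le k$.
\item After possibly exchanging $A$ and $B$, some minimal demand has $g(A)=\eta_0\ge g(B)$. Moreover, we may choose it so that if $g(A)\ge g(B)+2$, then $g(a)=\max\{0,k-d_G(a)\}$ for all $a\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a nonempty $Z$ \emph{exact} if $\gamma_G(Z)+g(Z)=k$. The sets $T_v$ exist by minimality. By Lemma~\ref{lem:basic}(2), the union and the intersection of two intersecting exact sets are exact. So the maximal exact sets are disjoint, and summing over them gives $g(V)\le t$. Every demand has $g(V)\ge t$. This proves Statement 1.

Choose a minimal demand with $|g(A)-g(B)|$ smallest, say with $g(A)\ge g(B)$. Every demand has $\max\{g(A),g(B)\}\ge\eta_0$. If $g(A)\le g(B)+1$, then $g(A)=\lceil t/2\rceil$ and we are done. Otherwise let $a\in A$ have $g(a)>0$, and let $T$ be the smallest exact set containing $a$. If $T$ contained some $b\in B$, moving one unit from $a$ to $b$ would give a better minimal demand. So $T\subseteq A$, whence $d_G(a)+g(a)\le\gamma_G(T)+g(T)=k$. Thus $g(a)=\max\{0,k-d_G(a)\}$ on all of $A$, and $g(A)=t_A$.
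\end{proof}

\subsection{Main results}

We begin with the lower bound.

\begin{lemma}\label{lem:lower}\leavevmode
\begin{enumerate}
\item $\opt(G)\ge\max\{t_A,t_B,\beta\}$. If $t>k^2$, then also $\opt(G)\ge\lceil t/2\rceil$.
\item $\beta\le t-1$.
\item $\eta(G)\le\eta(G+e)+1$ for every legal edge $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
A new edge has one endpoint in each class, which gives the bounds $t_A$ and $t_B$. For $|S|=k-1$, a $k$-connector has at least $\omega(S)-1$ edges avoiding $S$ and at least $\delta(S)$ edges meeting $S$. Now take a family attaining $t$ in which all terms are positive. If some member has $Z_i^*=\emptyset$, the others lie in a set of at most $k-1$ vertices, so $t\le k^2$. Otherwise each $Z_i$ contains at least $k-\gamma_G(Z_i)$ endpoints of new edges. This proves Statement 1.

The components of $G-S$, together with a vertex attaining $\delta(S)$ if $\delta(S)>0$, show that $t\ge\omega(S)+\delta(S)$. This proves Statement 2. Finally, one edge lowers $t$ by at most two, and it lowers each of $t_A$, $t_B$ and $\omega(S)+\delta(S)$ by at most one.
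\end{proof}

Our first main result is the min--max formula.

\begin{theorem}\label{thm:formula}
If $\eta(G)\ge20k^3$, then $\opt(G)=\eta(G)$. Otherwise $\opt(G)\le40k^3$.
\end{theorem}
\begin{proof}
In the first case, Lemma~\ref{lem:lower}(1) gives $\opt(G)\ge\eta(G)$. The reverse inequality is Theorem~\ref{thm:upper} in \S\ref{sec:upper}.

In the second case, delete edges of $G$ one at a time, which does not decrease $\opt$. By Lemma~\ref{lem:lower}(3), we reach either a graph with $\eta=20k^3$, to which the first case applies, or an edgeless graph with $k|A|,k|B|<20k^3$. In the latter, build a $K_{k,k}$ and join every other vertex to $k$ of its vertices. This takes at most $kn<40k^3$ edges.
\end{proof}

Some threshold is necessary. Let $k=2h\ge4$, and let $G$ be the disjoint union of $K_{h,h}$ and $K_{k,k}$. Giving $h$ units to each vertex of $K_{h,h}$ and one unit to each of $k$ vertices of $K_{k,k}$ defines a demand. So $t\le2h^2+2h$, while $t_A=t_B=h^2$ and $\beta\le2h$. Thus $k^2/4\le\eta(G)\le h^2+h$. But no legal edge joins two vertices of $K_{h,h}$, so $\opt(G)\ge2h^2>\eta(G)$.

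The other two main results are proved in \S\ref{sec:alg} and \S\ref{sec:np}. In both, $k$ is part of the input.

\begin{theorem}\label{thm:alg}\leavevmode
\begin{enumerate}
\item An optimal $k$-connector can be found in $2^{O(k^3\log k)}n^{O(1)}$ time. If $\opt(G)>40k^3$, then the number $\opt(G)$ can be computed in polynomial time.
\item An optimal componentwise $k$-connector can be found in $f(k)\,n^{O(1)}$ time, for a computable function $f$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:np}
Given $G$, $k$ and $\ell$, it is NP-complete to decide whether $G$ has a $k$-connector with at most $\ell$ edges, even if $G$ is $(k-1)$-connected. The same holds for componentwise $k$-connectors.
\end{theorem}

\section{A matching upper bound for a large $\eta(G)$}\label{sec:upper}

Let $F$ be a set of legal edges. An \emph{$F$-neighbor} of $v$ is a vertex joined to $v$ by an edge of $F$. A nonempty set $Z$ is \emph{poor} (for $F$) if no edge of $F$ has both endpoints in $Z$ and no vertex has more than $k$ $F$-neighbors in $Z$. Nonempty subsets of poor sets are poor. We call $F$ \emph{safe} if no poor set is a side of a separation of $G+F$ of order less than $k$.

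Singletons are poor, so if $F$ is safe, then $G+F$ has minimum degree at least $k$. Adding legal edges to a safe set leaves it safe.

\begin{theorem}\label{thm:upper}
If $\eta(G)\ge20k^3$, then $\opt(G)\le\eta(G)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lower}(2), $\eta_0>10k^3$. Lemma~\ref{lem:safe} below therefore gives a safe set of at most $\eta_0$ edges. Let $\ell=\eta(G)$. We may assume that there are at least $\ell$ legal edges, so some safe set has exactly $\ell$ edges. In \S\ref{sec:exchange} we choose an extremal such set and define its \emph{switches}, which may be \emph{degenerate} or not. If the extremal set is not a $k$-connector, there are two cases.

\emph{Case C1}: every switch is degenerate.

\emph{Case C2}: some switch is not degenerate.

Lemmas~\ref{lem:C1} and~\ref{lem:C2} show that $\ell<\max\{\beta,6k^2\}$ in both cases, a contradiction.
\end{proof}

\subsection{Constructing a safe set}

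A \emph{state} is a pair $(F,\mu)$, where $F$ is a set of legal edges and $\mu:V\to\mathbb{Z}_{\ge0}$. In this subsection, neighborhoods refer to $H=G+F$, and $\varphi(Z)=\gamma(Z)+\mu(Z)$. A vertex is \emph{active} if $\mu$ is positive on it. The state is \emph{valid} if $\varphi(Z)\ge k$ for all poor $Z$. A poor set with $\varphi(Z)=k$ is \emph{tight}. If $(F,0)$ is valid, then $F$ is safe.

In a valid state, Lemma~\ref{lem:basic}(2) gives
\begin{equation}\label{eq:union}
\varphi(D\cup Z)\le\varphi(D)+\varphi(Z)-k\quad\text{whenever $Z$ is poor and meets $D$.}
\end{equation}
A vertex $y$ \emph{blocks} an edge $e\in F$ if some poor set $Z\ni y$ has $\varphi(Z)<k+s$, where $s$ is the number of endpoints of $e$ in $N(Z)$. The proof of the third statement below resembles a counting argument in~\cite{KT}.

\begin{lemma}\label{lem:count}
Let $(F,\mu)$ be valid, let $y\in V$, and let $M\subseteq F$ be a matching.
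\begin{enumerate}
\item The union $D$ of the tight sets containing $y$ has $\varphi(D)\le k$.
\item The vertex $y$ blocks at most $k(2k-1)$ edges of $M$.
\item Let $y\in T$. Let $Q\subseteq V-T$ consist either of active vertices or of endpoints of distinct edges of $M$. If each $u\in Q$ lies in a tight set adjacent to $y$, then $|Q|\le(2k-1)\gamma(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1 follows from \eqref{eq:union}. For the others we use two facts. First, if $Z$ is poor, every edge of $F$ that meets $N[Z]$ has an endpoint in $N(Z)$. Second, a digraph with out-degrees at most $k-1$ has an independent set containing at least a fraction $1/(2k-1)$ of its vertices.

Statement 2. For each blocked $e\in M$, fix a witness $Z_e$ with $s_e$ endpoints of $e$ in $N(Z_e)$. Since $\gamma(Z_e)\le k+s_e-1$, at most $k-1$ other edges of $M$ meet $N[Z_e]$. So there is a set $M'$, containing at least $1/(2k-1)$ of the blocked edges, in which no edge meets $N[Z_e]$ for another $e\in M'$. For $D=\bigcup_{e\in M'}Z_e$, inequality \eqref{eq:union} gives
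\[\sum_{e\in M'}s_e\le\gamma(D)\le k+\sum_{e\in M'}(s_e-1).\]
Hence $|M'|\le k$.

Statement 3. For $u\in Q$, let $Z_u$ be a minimal tight set that contains $u$ and is adjacent to $y$. It is connected, because by validity its component containing $u$ is tight and has the same neighborhood. The set $N[Z_u]$ contains at most $k$ members of $Q$. So some $Q'\subseteq Q$ with $|Q'|\ge|Q|/(2k-1)$ has $v\notin N[Z_u]$ for all distinct $u,v\in Q'$.

For such $u$ and $v$, the opposite corners $Z_u\cap Z_v^*$ and $Z_u^*\cap Z_v$ are nonempty and poor. By Lemma~\ref{lem:basic}(1) and validity, both are tight and adjacent to their entire borders, which contain $y$. By minimality $Z_u\subseteq Z_v^*$. Thus the sets $Z_u$ with $u\in Q'$ are disjoint. Each meets $N(T)$, since $Z_u\cup\{y\}$ contains a path from $u\notin T$ to $y\in T$. Hence $|Q'|\le\gamma(T)$.
\end{proof}

\begin{lemma}\label{lem:safe}
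If $\eta_0>10k^3$, then there is a safe set of at most $\eta_0$ edges.
\end{lemma}
\begin{proof}
Take $g$ from Lemma~\ref{lem:demand}(2) and start from the valid state $(\emptyset,g)$. Each step below lowers $\mu(A)$ by one and enlarges $F$ by at most one. We stop when $\mu=0$, so the final $F$ has at most $g(A)=\eta_0$ edges.

\medskip\noindent\emph{Phase 1: $\mu(B)>0$.} Each step of this phase also lowers $\mu(B)$ by one, and we maintain $d_F+\mu=g$, where $d_F(v)$ is the number of edges of $F$ at $v$. Thus $\mu(A)=\eta_0-|F|\ge\mu(B)$. As $g\le k$, a nonempty set is poor exactly when it contains no edge of $F$. The sets of Lemma~\ref{lem:demand}(1) satisfy $\varphi(T_v)\le k$ throughout. Let $b'\in B$ be active.

\emph{Case 1: $\mu(A)>2k^3$.} Then $A$ has more than $2k^2$ active vertices. Discard
\begin{itemize}
\item those in $N[T_{b'}]$, at most $k$;
\item those in $N[Z]$ for a tight set $Z\ni b'$, at most $k$ by Lemma~\ref{lem:count}(1);
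\item the remaining ones that lie in a tight set adjacent to $b'$, at most $(2k-1)(k-1)$ by Lemma~\ref{lem:count}(3).
\end{itemize}
Some active $a\in A$ is left. Add $ab'$ to $F$ and lower $\mu(a)$ and $\mu(b')$ by one. A poor set of the new state contains at most one of $a$ and $b'$. Its value of $\varphi$ drops only if it was already adjacent to the other, and then it was not tight. So the new state is valid.

\emph{Case 2: $\mu(A)\le2k^3$.} Then $|F|>8k^3$. Since $F$ is bipartite with degrees at most $k$, it contains a matching $M$ of more than $8k^2$ edges. Let $a'\in A$ be active. Discard the following edges $ab\in M$, where $a\in A$:
\begin{itemize}
\item those meeting $N[T_{a'}]\cup N[T_{b'}]$, at most $4k$;
\item those blocked by $a'$ or $b'$, at most $2k(2k-1)$;
\item the remaining ones for which $a$ lies in a tight set adjacent to $b'$, or $b$ lies in a tight set adjacent to $a'$, at most $2(2k-1)(k-1)$.
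\end{itemize}
Some edge $ab$ is left. Replace it by $ab'$ and $a'b$, neither of which is an edge of $H$, and lower $\mu(a')$ and $\mu(b')$ by one. Suppose that $Z$ is poor in the new state and has new value less than $k$. Below, $\varphi$ and $N$ refer to the old state.

If $a,b\notin Z$, then $Z$ was poor. Its value drops by one if $a'\in Z$ and $b\in N(Z)$, by one if $b'\in Z$ and $a\in N(Z)$, and in no other way. So $a'$ or $b'$ blocks $ab$, a contradiction.

If $a\in Z$ and $b\notin Z$, then $Z$ was poor and $b'\notin Z$. If $a'\in Z$, the set loses one unit of $\mu$ but keeps the neighbor $b$. Otherwise it loses at most the neighbor $b$. In either event it gains the neighbor $b'$ unless $b'\in N(Z)$. So $Z$ was tight and adjacent to $b'$, a contradiction. The case $b\in Z$, $a\notin Z$ is symmetric.

If $a,b\in Z$, then $a',b'\notin Z$. The set $Z-\{b\}$ was poor, so $k\le\varphi(Z-\{b\})\le\varphi(Z)+1$. Hence $Z-\{b\}$ was tight and $b'\in N(Z)$. As $b$ and $b'$ are in the same class, $Z-\{b\}$ was adjacent to $b'$, again a contradiction.

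\medskip\noindent\emph{Phase 2: $\mu(B)=0$.} This phase starts with $|F|=g(B)$. It only adds edges, so it creates no new poor sets.

\emph{Case 1: $g(B)>2k^3$.} Fix a matching $M\subseteq F$ of more than $2k^2$ edges. Let $a$ be active. If $a$ is in no tight set, just lower $\mu(a)$. Otherwise, by Lemma~\ref{lem:count}(2), some edge of $M$ is not blocked by $a$. Its endpoint $b\in B$ lies outside $N[Z]$ for every tight $Z\ni a$. Add $ab$ and lower $\mu(a)$. The state stays valid, and we repeat.

\emph{Case 2: $g(B)\le2k^3$.} By Lemma~\ref{lem:demand}(2), $\mu(a)=\max\{0,k-d_H(a)\}$ for all $a\in A$, and our steps will preserve this. Fix $R\subseteq B$ with $|R|=k$. From now on, the words \emph{valid} and \emph{tight} refer only to poor sets disjoint from $R$. Lemma~\ref{lem:count} still holds, since this family is closed under taking nonempty subsets.

Call a pair $(a,r)$ \emph{available} if $a$ is active, $r\in R$, and no tight set containing $a$ is adjacent to $r$. Since $\{a\}$ is tight, $ar$ is then not an edge of $H$. Adding it and lowering $\mu(a)$ keeps the state valid. Every active $a$ belongs to an available pair, because by Lemma~\ref{lem:count}(1) the union of the tight sets containing $a$ has fewer than $k$ neighbors. We use available pairs until $\mu=0$, giving priority to pairs in which $r$ has fewer than $k$ $F$-neighbors. At most $k^2$ steps can use such a priority pair.

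Suppose that in the end some poor set $Z$ has $\gamma(Z)<k$. By validity, $Z$ contains some $r\in R$. All $F$-neighbors of $r$ lie in $N(Z)$, so $r$ never had $k$ of them. At most $k(k-1)$ edges of the final $F$ meet $Z$, so $\mu(Z)\le k(k-1)$ and $\gamma(Z)\le k-1$ throughout Phase 2. By Lemma~\ref{lem:count}(3) with $T=Z$ and $y=r$, fewer than $3k^2$ active vertices fail to form an available pair with $r$. Hence a priority pair was used whenever $\mu(A)>3k^3$. Since Phase 2 starts with $\mu(A)>8k^3$, this happened more than $k^2$ times, a contradiction. So $F$ is safe.
\end{proof}

\subsection{Exchanging edges in a safe set}\label{sec:exchange}

Let $F$ be safe and suppose that $H=G+F$ has connectivity $\kappa<k$. A \emph{fragment} is a nonempty set $Z$ with $Z^*\ne\emptyset$ and $\gamma_H(Z)=\kappa$. If $Z$ is a fragment, so is $Z^*$. Hence there are at least two inclusionwise minimal fragments. Minimal fragments are connected, and they play the role that pendant blocks play for $k=2$.

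\begin{lemma}\label{lem:frag}
Let $X$ be a minimal fragment.
\begin{enumerate}
\item For every fragment $Z$, either $X\subseteq Z$ or $X\subseteq Z^*$. In particular, $X$ does not meet $N_H(Z)$, and distinct minimal fragments are disjoint and have no edge between them.
\item If $Z^*\neq\emptyset$ and $Z$ meets $X$ without containing it, then $\gamma_H(Z)\ge\kappa+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(3,4), two opposite corners of $(X,X^*)$ and $(Z,Z^*)$ are nonempty. Each has at least $\kappa$ neighbors, so both are fragments by Lemma~\ref{lem:basic}(1). The one inside $X$ equals $X$. This proves Statement 1, which implies Statement 2.
\end{proof}

Let $X$ and $Y$ be distinct minimal fragments. We use two exchanges. The first is the classical interchange of endpoints, as in Edmonds~\cite{Edmonds}.
\begin{itemize}
\item A \emph{switch} takes edges $ab\in F$ inside $X$ and $a'b'\in F$ inside $Y$, with $a$ and $a'$ in the same class. It replaces them by $ab'$ and $a'b$.
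\item A \emph{move} takes an edge $ab\in F$ such that $a\in X$, $b\in N_H(X)$, and $b$ has more than $k$ $F$-neighbors in $X$. It replaces this edge by $ab'$, where $b'\in Y$ is in the class of $b$.
\end{itemize}
Let $F'$ be the resulting set of legal edges and let $H'=G+F'$. Let $H^-$ be $H$ without the removed edges, and write $\gamma^-$ for $\gamma_{H^-}$. Note that $H'$ has minimum degree at least $k$.

\begin{lemma}\label{lem:keepsafe}
The set $F'$ is safe.
\end{lemma}
\begin{proof}
Suppose that $(Z,W)$ is a separation of $H'$ with separator $S'$, where $|S'|<k$ and $Z$ is poor for $F'$. In a move $b\notin Z$, since $b$ keeps at least $k$ $F'$-neighbors. If $Z$ contained no endpoint of a removed edge, it would contradict the safety of $F$. So by symmetry we may assume $a\in Z$. Then $b'\in S'$.

Let $Q$ be $Z\cap X$ or $Z\cap X^*$, and assume that it is nonempty. If $Q$ contains no endpoint of a removed edge, it is poor for $F$, and $\gamma^-(Q)\ge k$. Otherwise $Q$ meets exactly one removed edge; let $u\in Q$ be an endpoint of it. Either $Q=\{u\}$, or $Q-\{u\}$ is poor for $F$ and its neighbors in $H$ lie in $N_{H^-}(Q)\cup\{u\}$. In both events $\gamma^-(Q)\ge k-1$.

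Consider the corners of $(Z,W)$ and $(X,X^*)$ in $H^-$. Since $\gamma^-(Z\cap X)\ge k-1$, the border of $W\cap X^*$ has at most $\kappa$ vertices. It contains $b'$, and therefore all neighbors of $W\cap X^*$ in $H$. If this corner were nonempty, it would be a fragment adjacent to $b'\in Y$, contrary to Lemma~\ref{lem:frag}(1).

So $W\cap X^*=\emptyset$. By Lemma~\ref{lem:basic}(3,4), $W\cap X$ and $Z\cap X^*$ are nonempty. Lemma~\ref{lem:frag}(2) gives $\gamma^-(W\cap X)\ge\kappa+1$, except that the bound drops by one in a switch with $b\in W$. Likewise $\gamma^-(Z\cap X^*)\ge k$, except that the bound drops by one in a switch with $a'\in Z$. The two exceptions cannot occur together, as $a'b$ is an edge of $H'$. So the two borders have total size at least $k+\kappa$, contrary to Lemma~\ref{lem:basic}(1).
\end{proof}

\begin{lemma}\label{lem:newsep}
Suppose that a separation of $H'$ of order at most $\kappa$ is not a separation of $H$. Then the exchange is a switch, the order is $\kappa$, and $\{a,b'\}$ and $\{a',b\}$ lie in different sides.
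\end{lemma}
\begin{proof}
Let the separation be $(U,W)$, with separator $S'$. A removed edge crosses it, so by symmetry we may assume $a\in U$ and $b\in W$. Then $b'\notin W$, and in a switch $a'\notin U$. Both $U\cap X$ and $W\cap X$ are nonempty; in a move this is because $b$ keeps at least $k$ neighbors in $X$. By Lemma~\ref{lem:frag}(2), both have $\gamma^-\ge\kappa$, and in a move $\gamma^-(W\cap X)\ge\kappa+1$.

In a switch with $b'\in U$ and $a'\in W$, Lemma~\ref{lem:frag}(2) also gives $\gamma^-(W\cap X^*)\ge\kappa$. Then $|S'|=\kappa$ by Lemma~\ref{lem:basic}(1), as claimed. In every other case $S'$ meets $Y$. For a switch this is immediate. For a move, $U\cap X^*$ must be empty by Lemma~\ref{lem:basic}(1), so $b'\in S'$.

In these other cases, take a nonempty corner inside $X^*$, which exists as $|X^*|>\kappa$. Its border has at most $\kappa$ vertices, includes $S'\cap X^*$, and contains all neighbors of the corner in $H$. So the corner is a fragment adjacent to a vertex of $Y$, contrary to Lemma~\ref{lem:frag}(1).
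\end{proof}

Call $F$ \emph{extremal} if, among the safe sets of $\ell$ edges, it maximizes the connectivity of $G+F$ and, subject to this, minimizes the number of minimal fragments. For the rest of \S\ref{sec:upper}, $F$ is extremal and $\kappa<k$.

\begin{lemma}\label{lem:extremal}\leavevmode
\begin{enumerate}
\item No move is possible, and every minimal fragment contains an edge of $F$.
\item After any switch, $F'$ is extremal, and $H'$ has distinct minimal fragments $U\supseteq\{a,b'\}$ and $W\supseteq\{a',b\}$.
\item In Statement 2, let $S=N_H(X)$, $I=S\cap N_{H'}(U)$ and $x=(\kappa-|I|)/2$. Then $S\cap N_{H'}(W)=I$ and $S-I\subseteq U\cup W$. Each of $N_{H'}(U)$ and $N_{H'}(W)$ has exactly $x$ vertices in $X$ and exactly $x$ in $X^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Perform any exchange. By Lemmas~\ref{lem:keepsafe} and~\ref{lem:newsep} and extremality, $F'$ is safe and $H'$ has connectivity $\kappa$. Let $Z$ be a minimal fragment of $H'$, and take $Z^*$ in $H'$. Suppose that $(Z,Z^*)$ is also a separation of $H$. Then $X$ and $Y$ lie in the same side, by Lemma~\ref{lem:frag}(1) and the edge $ab'$. If that side is $Z^*$, then no removed or added edge meets $Z$, so $Z$ is a minimal fragment of $H$ other than $X$ and $Y$. If $(Z,Z^*)$ is not a separation of $H$, then Lemma~\ref{lem:newsep} applies.

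Thus every minimal fragment of $H'$ is a minimal fragment of $H$ other than $X$ and $Y$, or contains a new edge. These fragments are disjoint, and their number cannot have decreased. So there are two new edges, lying in different minimal fragments. This proves Statement 2 and shows that no move is possible. A minimal fragment is not poor, so it must contain an edge of $F$. This proves Statement 1.

For Statement 3, take $U^*$ and $W^*$ in $H'$. Each corner of $(X,X^*)$ and $(U,U^*)$ contains exactly one of $a,b,a',b'$, and has $\gamma^-\ge\kappa$ by Lemma~\ref{lem:frag}(2). So all four borders have size exactly $\kappa$. Comparing them shows that $S\cap U$, $S\cap U^*$, $X\cap N_{H'}(U)$ and $X^*\cap N_{H'}(U)$ all have size $x$. The same reasoning applies to $W$. Since $U\subseteq W^*$ and $W\subseteq U^*$,
\[|S\cap U|\le|S\cap W^*|=|S\cap W|\le|S\cap U^*|=|S\cap U|.\]
Hence $S\cap U=S\cap W^*$ and $S\cap W=S\cap U^*$, and the statement follows.
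\end{proof}

A switch is \emph{degenerate} if $x=0$, that is, if $N_{H'}(U)=N_H(X)$. In that case $N_{H'}(U)$ avoids $Y$ by Lemma~\ref{lem:frag}(1). Applying Lemma~\ref{lem:extremal}(3) to $Y$ then gives $N_H(Y)=N_{H'}(U)$. So the notion is symmetric in $X$ and $Y$, and by Lemma~\ref{lem:extremal}(3) it is symmetric in $U$ and $W$. In a degenerate switch $X\subseteq U\cup U^*$, so $ab$ is a bridge of the induced subgraph $H[X]$.

\subsection{Case C1 of Theorem~\ref{thm:upper}}

\begin{lemma}\label{lem:C1}
If every switch is degenerate, then $\ell<\max\{\beta,6k^2\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:extremal}(1), all minimal fragments have the same neighborhood $S$. Every component of $H-S$ contains a minimal fragment, so these components are exactly the minimal fragments. By Lemma~\ref{lem:frag}(1), $S$ is the only separator of size $\kappa$.

Every edge of $F$ that avoids $S$ is a bridge of $H-S$. These edges therefore form a forest whose nodes are the components of $G-S$. The forest has at least two trees, each with at least one edge. So it has at most $\omega(S)-2$ edges. As no move is possible, every node $P$ is poor. By safety,
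\begin{equation}\label{eq:forest}
(\text{degree of $P$ in the forest})+|N_H(P)\cap S|\ge k.
\end{equation}
Applied to a leaf, this shows that $\kappa=k-1$ and that every leaf is adjacent to all of $S$. In particular, each vertex of $S$ has at least two neighbors in each minimal fragment.

Let $L$ be the set of vertices of $S$ of degree exactly $k$ in $H$. We claim that every edge of $F$ that meets $S$ also meets $L$. Suppose that $e=ar$ with $r\in S$ does not. If $a\notin S$, let $X$ be the minimal fragment containing $a$, and replace $e$ by a legal edge from $a$ to another minimal fragment $Y$. If $a\in S$, replace $e$ by any legal edge between two minimal fragments $X$ and $Y$. The resulting graph $H'$ has minimum degree at least $k$.

Suppose that $e$ crosses a separation $(U,W)$ of $H'$ of order at most $\kappa$, with $a\in U$ and $r\in W$. Two opposite corners of $(U,W)$ and $(X,X^*)$ are nonempty. Every nonempty corner has at least $\kappa$ neighbors in $H-e$. This needs proof only for $U\cap X$ when $a\in X$. In that case $U\cap X\ne X$, because $r$ has a second neighbor in $X$, and Lemma~\ref{lem:frag}(2) applies. So each of the two corners has exactly $\kappa$ neighbors in $H-e$, which form its border.

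The corner inside $X^*$ is thus a fragment of $H$, and its border is $S$. It is adjacent to $r$, so it is $W\cap X^*$. Moreover, the separator of $(U,W)$ avoids $X^*$. As $Y$ is connected and adjacent to $r$, we get $Y\subseteq W$. If $a\in X$, the new edge crosses $(U,W)$. If $a\in S$, the opposite corner $U\cap X$ is a fragment of $H$ and hence adjacent to $r\in W$. Both are impossible.

So every separation of $H'$ of order less than $k$ is a separation of $H$. Each of its sides contains a minimal fragment of $H$, and hence an edge of $F-\{e\}$. Thus the new edge set is safe. Since $H'-S$ has fewer components than $H-S$, this contradicts extremality and proves the claim.

If $|L|\le1$, at most $\delta(S)$ edges of $F$ meet $S$, and $\ell\le\omega(S)-2+\delta(S)<\beta$. Otherwise take two vertices of $L$. By \eqref{eq:forest}, the forest degree of a node is at least $3$ minus the number of these two vertices to which it is adjacent. Summing gives $3\omega(S)-2k<2\omega(S)$. Hence $\ell<2k+k|L|<6k^2$.
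\end{proof}

\subsection{Case C2 of Theorem~\ref{thm:upper}}

Fix a switch that is not degenerate, with the notation of Lemma~\ref{lem:extremal}. Thus $x\ge1$ and $|I|\le\kappa-2$.

\begin{lemma}\label{lem:cover}
$V=N_{H'}[U]\cup N_{H'}[W]=N_H[X]\cup N_H[Y]$.
\end{lemma}
\begin{proof}
Let $D$ be the complement of $N_{H'}[U]\cup N_{H'}[W]$. It contains none of $a,b,a',b'$, and by Lemma~\ref{lem:extremal}(3) it avoids $S$. The neighbors of $D\cap X$ in $H$ lie in $I$ or among the at most $2x$ vertices of $N_{H'}(U)\cup N_{H'}(W)$ in $X$. There are at most $\kappa$ of them, so $D\cap X=\emptyset$ by the minimality of $X$. In the same way, if $D\cap X^*$ is nonempty, it is a fragment adjacent to every vertex of $N_{H'}(U)\cap X^*$. But $N_{H'}(U)$ meets $Y$, as the switch is not degenerate. This contradicts Lemma~\ref{lem:frag}(1), so $D=\emptyset$.

Switching $ab'$ and $a'b$ in the extremal set $F'$ restores $F$, and this switch is not degenerate either. The same argument gives the second equality.
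\end{proof}

The next lemma is the key step. It shows that one more edge of $F$ in a suitable position would allow an improvement by one or two switches.

\begin{lemma}\label{lem:cells}
No edge of $F$ has both endpoints in one of $X\cap U$, $X\cap W$, $Y\cap U$ and $Y\cap W$.
\end{lemma}
\begin{proof}
By symmetry, suppose that $a''b''\in F$ lies inside $X\cap U$, with $a''$ in the class of $a$. Let $J=H-\{ab,a'b',a''b''\}$. We write a separation of $J$ as a map to $\{-,0,+\}$, with $0$ on the separator. There are four separations of order $\kappa$:
\begin{itemize}
\item $\sigma_0=(X,X^*)$;
\item $\sigma_1=(U,U^*)$, which is $-$ on $a,b',a'',b''$ and $+$ on $b,a'$;
\item $\sigma_2$, which is $-$ on $a'',b'$ and $+$ on $b'',a'$;
\item $\sigma_3$, which is $-$ on $a'',b$ and $+$ on $b'',a'$.
\end{itemize}
Both $\sigma_2$ and $\sigma_3$ come from Lemma~\ref{lem:extremal}(2). For $\sigma_2$, switch $a''b''$ and $a'b'$ in $F$. For $\sigma_3$, switch $a''b''$ and $a'b$ in $F'$.

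We first arrange that $\sigma_2(b)=+$ and $\sigma_3(b')=+$, keeping the orders at most $\kappa$. If $\sigma_2(b)\ne+$, then $a'$ is the only endpoint of a deleted edge in the corner $\{\sigma_1=\sigma_2=+\}$. This corner meets $Y$, omits $b'$, and in $H$ neither contains nor is adjacent to $a''$. By Lemma~\ref{lem:frag}(2), it has at least $\kappa$ neighbors in $J$. So the opposite corner $Q=\{\sigma_1=\sigma_2=-\}$ has at most $\kappa$. Replace $\sigma_2$ by $(Q,V-N_J[Q])$. The new $\sigma_2$ is $-$ on $a'',b'$ and $+$ on $b'',a',b$. If $\sigma_3(b')\ne+$, do the same with $\sigma_0$ and $\sigma_3$ in place of $\sigma_1$ and $\sigma_2$. We now have these signs.
\[
\begin{array}{c|cccc}
 &\sigma_0&\sigma_1&\sigma_2&\sigma_3\\\hline
a''&-&-&-&-\\
b''&-&-&+&+\\
b&-&+&+&-\\
b'&+&-&-&+\\
a'&+&+&+&+
\end{array}
\]
For each row, let its \emph{cell} be the set of vertices with those four signs. The first three cells are nonempty proper subsets of $X$. The last two lie in $X^*$ and meet $Y$ without containing it. By Lemma~\ref{lem:frag}(2), each cell has at least $\kappa+1$ neighbors in $H$. The three deleted edges have six ends in all, so the values of $\gamma_J$ on the five cells add up to at least $5\kappa-1$.

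On the other hand, let $v$ lie in exactly $z$ of the four separators. A cell adjacent to $v$ in $J$ agrees with $v$ wherever the sign of $v$ is not $0$. Any two rows differ in at least two places, and no column has four equal signs. So $v$ is adjacent to at most $z$ cells if $z\le3$. If $z=4$, then $v\in I$, and $v$ is adjacent to at most five cells. The sum is therefore at most $4\kappa+|I|\le5\kappa-2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:C2}
If some switch is not degenerate, then $\ell<6k^2$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:cover} and~\ref{lem:cells}, every edge of $F\cap F'$ meets $N_H(X)\cup N_H(Y)$ or $N_{H'}(U)\cup N_{H'}(W)$. The first set has at most $2\kappa$ vertices, so it spans at most $\kappa^2$ edges. As no move is possible, at most $2\kappa k$ edges of $F$ join it to $X\cup Y$, which is the rest of $V$. The same count applies to the second set and $F'$. Hence $\ell\le2(\kappa^2+2\kappa k)+2<6k^2$.
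\end{proof}

\section{Computing optimal connectors}\label{sec:alg}

This section proves Theorem~\ref{thm:alg}. For small optima we use the following result.

\begin{theorem}[Korhonen and Thorup {\cite[Theorem 1]{KT}}]\label{thm:KT}
Given an $n$-vertex graph, a set of non-edges called links, and integers $k$ and $p$, one can decide in $2^{O(p\log(p+k))}n^{O(1)}$ time whether adding at most $p$ links can make the graph $k$-connected.
\end{theorem}

If such links exist, they can be found by discarding links one at a time while the answer stays positive.

\subsection{Optimal $k$-connectors}

For a given $g$ and $v$, the minimum of $\gamma_G(Z)+g(Z)$ over $Z\ni v$ is a minimum cut problem. So we can find a minimal demand $g$ in polynomial time, by starting from $g\equiv k$ and lowering values while possible. By Lemma~\ref{lem:demand}(1), this gives $t$ and hence $\eta_0$.

To evaluate $\beta$, we restrict the choice of $S$. A \emph{hub} is a vertex that lies in no set $Z$ with $\gamma_G(Z)+g(Z)\le k+1$. Hubs have $g=0$ and hence degree greater than $k$. A \emph{label} is the empty set or a set $N_G(P)$, where $P$ is a component of the graph obtained from $G$ by deleting all hubs. A \emph{candidate} is a set of $k-1$ vertices of the form $K$ or $K\cup\{x\}$, where $K$ is a label. Let $\eta'(G)$ be defined like $\eta(G)$, but with $S$ ranging over the candidates only. Then $\eta'(G)\le\eta(G)$, and $\eta'(G)$ is computable in polynomial time.

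\begin{lemma}\label{lem:estimate}
If $\eta(G)\ge20k^3$, then $\eta'(G)=\eta(G)$.
\end{lemma}
\begin{proof}
We may assume $\beta>\eta_0$. Let $S$ attain $\beta$ and write $\omega=\omega(S)$. Then $\omega>20k^3-k$ and $g(V)=t<2\omega+2k$. Each component $P$ of $G-S$ has $g(P)\ge k-\gamma_G(P)\ge1$. So more than $\omega/2-k>k(k+1)$ components have $g(P)\le2$.

The neighborhood of such a component is $S$, or $S$ minus one vertex. Hence at least $k+2$ of them have the same neighborhood $K$. Let $Z$ contain a vertex of $K$. Each of these $k+2$ components is contained in $Z$ or meets $N_G(Z)$, so $\gamma_G(Z)+g(Z)\ge k+2$. Thus $K$ consists of hubs. The components themselves contain no hub, as $\gamma_G(P)+g(P)\le k+1$. So $K$ is a label and $S$ is a candidate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(1)]
If $\opt(G)>40k^3$, then $\opt(G)=\eta'(G)$ by Theorem~\ref{thm:formula} and Lemma~\ref{lem:estimate}.

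To find a connector, suppose that $\eta'(G)>20k^3$. By Lemma~\ref{lem:lower}(3), every legal edge $e$ has $\eta(G+e)\ge20k^3$, so $\opt(G+e)=\eta'(G+e)$. An edge minimizing this value belongs to an optimal $k$-connector. Add it and repeat. Once $\eta'(G)\le20k^3$, we have $\opt(G)\le40k^3$. We finish by Theorem~\ref{thm:KT}, with the legal edges as links and $p=0,1,\dots,40k^3$.
\end{proof}

\subsection{Optimal componentwise $k$-connectors}

Let $q=40k^3$. For a component $C$ of $G$, let $\cost(C)$ be $0$ if $C$ is an isolated vertex, $\opt(C)$ if $C$ has at least $k$ vertices in each class, and $\infty$ otherwise. These values are computable by Theorem~\ref{thm:alg}(1).

Let $F$ be an optimal componentwise $k$-connector. A \emph{group} is a component of $G+F$ that contains at least two components of $G$. Let $\cS$ be the set of components of $G$ that lie in groups, let $G_\cS$ be their union, and let $F_\cS$ be the set of edges of $F$ inside groups. Then
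\[|F|=|F_\cS|+\sum_{C\notin\cS}\cost(C).\]
The next two lemmas handle the cases $|F_\cS|\ge q$ and $|F_\cS|<q$. Running both algorithms and taking the better result proves Theorem~\ref{thm:alg}(2).

\begin{lemma}
In $2^{O(k^3\log k)}n^{O(1)}$ time, one can find a componentwise $k$-connector that is optimal if $|F_\cS|\ge q$.
\end{lemma}
\begin{proof}
We first show that $\eta(G_\cS)\le|F_\cS|$. The bounds $t_A$ and $t_B$ are clear. In the definition of $t$ we may take the sets $Z_i$ connected. Each then lies in one component of $G$, and its group contains another component. So $Z_i$ contains at least $k-\gamma_G(Z_i)$ endpoints of edges of $F_\cS$.

For $\beta$, let $S$ be a set of $k-1$ vertices of $G_\cS$, and let $x\in S$ attain $\delta(S)$. Consider a group that contains $j$ components of $G_\cS-S$. If it contains $x$, it has at least $j-1+\delta(S)$ edges of $F$. Otherwise it stays $2$-connected after the deletion of $S$, so it has at least $j$ edges of $F$ if $j\ge2$. This also holds for $j=1$, since every group has an edge of $F$. Summing over the groups gives $\beta\le|F_\cS|$.

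Now let $\cS'$ be any set of components with at least $k$ vertices of each class in total. By Theorem~\ref{thm:formula} and Lemma~\ref{lem:estimate}, making $G_{\cS'}$ $k$-connected and treating the other components separately takes at most
\begin{equation}\label{eq:dp}
\max\{\eta'(G_{\cS'}),q\}+\sum_{C\notin\cS'}\cost(C)
\end{equation}
edges. If $|F_\cS|\ge q$, this is at most $|F|$ for $\cS'=\cS$. So it suffices to minimize \eqref{eq:dp} and then apply Theorem~\ref{thm:alg}(1).

Fix a minimal demand on each component. Together they form a minimal demand on any $G_{\cS'}$. Hence $t$, $t_A$ and $t_B$ are additive over components, and hubs and labels can be determined within each component. For a component $C$, let $\omega_C(S)$ be the number of components of $C-S$, and define
\begin{align*}
r(C)&=\max\{\omega_C(S)-1+\delta(S): S\text{ is a candidate of }C\},\\
p_1(C)&=\max\{\omega_C(K)-1: K\text{ is a label of }C,\ |K|=k-2\},\\
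p_2(C)&=\max\{\omega_C(\{x\})-1+\delta(\{x\}): x\in C\},
\end{align*}
where $\max\emptyset=-\infty$. Since hubs have degree greater than $k$, the best candidate of $G_{\cS'}$ has value $|\cS'|-1+\rho$. Here $\rho$ is the largest of the numbers $r(C)$ and $p_1(C)+p_2(C')$, over distinct $C,C'\in\cS'$.

We can therefore process the components one at a time by dynamic programming. For the components chosen so far, record $t$, $t_A$, $t_B$, their number, the two class sizes, $\max p_1$, $\max p_2$ and $\rho$. For each record, keep the least total cost of the omitted components. There are only polynomially many records.
\end{proof}

The second case uses the standard technique of classifying graphs by their behavior in all small environments.

\begin{lemma}
In $f(k)\,n^{O(1)}$ time, one can find a componentwise $k$-connector that is optimal if $|F_\cS|<q$.
\end{lemma}
\begin{proof}
A \emph{tester} is a graph $D$, not necessarily bipartite, on at most $q+k3^q$ vertices, with at most $q$ \emph{terminals}, each marked $A$ or $B$. For a component $C$, a link is a legal edge inside $C$ or an edge from a vertex of $C$ to a terminal marked with the other class. The \emph{type} of $C$ records, for each tester $D$, the least number of links that make the disjoint union of $C$ and $D$ $k$-connected, if this number is at most $q$. The number of types is bounded by a computable function of $k$, and types are computable by Theorem~\ref{thm:KT}.

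We claim that if $C\in\cS$ and $C'\notin\cS$ have the same type, then $C'$ can replace $C$ in its group $J$ without increasing $|F_\cS|$. Let $D_0=J-C$, and let the terminals be the neighbors of $C$ in $D_0$, marked with their classes. For each ordered partition $(P,P_0,Q)$ of the terminals into three possibly empty parts, consider the vertex sets of $D_0$ that contain $P_0$, avoid $P\cup Q$, and separate $P$ from $Q$. Choose a smallest one, if its size is less than $k$. Let $V_D$ consist of the terminals and all chosen sets. Form the tester $D$ from $D_0[V_D]$ by making the neighborhood of each component of $D_0-V_D$ a clique.

The edges of $F$ that meet $C$ make the union of $C$ and $D$ $k$-connected. Indeed, every separation of that graph extends to a separation of $J$ of the same order. The graph also has more than $k$ vertices, since either $D=D_0$ or there are at least $k$ terminals. So at most as many links make the union of $C'$ and $D$ $k$-connected. Use these links to attach $C'$ to $D_0$, and call the result $J'$.

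Suppose that $J'$ has a separation of order less than $k$. Each side meets $C'$ or contains a terminal, as otherwise that side would be a side of a separation of $J$ of order less than $k$. Replace the part of the separator inside $D_0$ by the chosen set for the induced partition of the terminals. This gives a separation of no larger order, with the same trace on $C'$ and the terminals, whose separator lies in $C'\cup V_D$. It restricts to a separation of the $k$-connected graph on $C'$ and $D$, a contradiction. The claim follows.

For each type, list $2q$ components of largest cost, or all components of that type if there are fewer. Since $|\cS|<2q$, an unlisted member of $\cS$ can be replaced by a listed component of the same type outside $\cS$, without increasing $|F|$. So we may assume that $\cS$ consists of listed components. Their number is bounded by a function of $k$. We try all ways of forming groups from them, and solve each group by Theorem~\ref{thm:alg}(1).
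\end{proof}

\section{NP-completeness for unbounded $k$}\label{sec:np}

This section proves Theorem~\ref{thm:np}. Membership in NP is clear. Our graphs are connected, so the two kinds of connector coincide.

Take a 3SAT formula with three literals in each clause, in which every variable occurs at least twice. Let $p$ be the number of occurrences of literals, and put $k=8p$ and $\ell=2p$. Order the occurrences of each variable cyclically, and let $o^+$ be the successor of the occurrence $o$.

For each $o$, create vertices $a_o,c_o\in A$ and $u_o,b_o\in B$. In each clause, designate one of the three $c$-vertices as the \emph{selector}. The \emph{partners} of $a_o$ are $u_o$ and $u_{o^+}$. The partners of $b_o$ are the three $c$-vertices of its clause. Three vertices are \emph{good} for $o$: the two partners of $b_o$ other than the selector, and either $u_o$ or $u_{o^+}$, according as the literal is positive or negative.

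For each $o$, also create a copy $K_o$ of $K_{2k,2k}$, and let $X_o=K_o\cup\{a_o,b_o\}$. Create a \emph{core}, which is a copy of $K_{3pk,3pk}$. Now add the following edges.
\begin{enumerate}
\item Join every $u$-vertex to every $c$-vertex. Join $a_o$ to all $u$-vertices except its partners, and $b_o$ to all $c$-vertices except its partners.
\item Join each $u$-vertex and each $c$-vertex that is not good for $o$ to one vertex of $K_o$.
\item Join $a_o$ and $b_o$ to vertices of $K_o$ until they have degree $k-1$. Join each $u$-vertex and each $c$-vertex to vertices of the core until it has degree $k-1$. Join vertices of $K_o$ to vertices of the core until $\gamma(X_o)=k-1$.
\end{enumerate}
The copies are large enough for us to respect the bipartition and to give each vertex of a copy at most one edge leaving that copy. Let $G$ be the resulting graph. Then $N_G(X_o)$ contains every $u$-vertex and $c$-vertex except the good ones, and $G$ has a matching of $k-1$ edges from $K_o$ onto $N_G(X_o)$.

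Call the $4p$ single vertices and the $p$ copies $K_o$ the \emph{pieces}. The edges added for a piece in Step 3 are its \emph{anchors}. Each piece has at least $k-1-3p\ge k/2$ anchors.

A \emph{good matching} is a perfect matching of the $4p$ single vertices that matches every $a_o$ and $b_o$ with a partner and, for every $o$, matches $a_o$ or $b_o$ with a vertex that is good for $o$.

\begin{lemma}\label{lem:sat}
A good matching exists if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
For each variable, its $a$-vertices and $u$-vertices can be matched as partners in exactly two ways. Read the matching that uses the pairs $a_ou_o$ as true and the other as false. Then $a_o$ is matched with a good vertex exactly when the literal $o$ is true. In each clause, exactly one $b_o$ is matched with the selector, and it may be any of the three. So the matching is good exactly when the occurrence selected in each clause is true.
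\end{proof}

\begin{lemma}\label{lem:gadget}
The graph $G$ is $(k-1)$-connected. Its $k$-connectors with at most $2p$ edges are exactly the good matchings.
\end{lemma}
\begin{proof}
The $4p$ single vertices have degree $k-1$, so a $k$-connector with at most $2p$ edges is a perfect matching of them. A $u$-vertex can be matched only with an $a$-vertex of which it is a partner, and a $c$-vertex only with a $b$-vertex of which it is a partner. These pairs use up all the vertices. Since $\gamma_G(X_o)=k-1$, some new edge joins $X_o$ to $X_o^*$. So the matching is good.

Conversely, let $H=G$ and $j=k-1$, or let $H$ be $G$ plus a good matching and $j=k$. Every single vertex has degree $j$ in $H$. For each $o$, there are $j$ disjoint paths from $K_o$ to $V-X_o$. These are the $k-1$ matching edges above and, if $j=k$, a path that follows an anchor of $a_o$ or $b_o$ and then the new edge to a good vertex.

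Let $|S|<j$. Each copy stays connected in $H-S$. Call a piece \emph{detached} if it is not contained in $S$ but all its anchors meet $S$. A detached piece accounts for at least $k/2$ vertices of $S$ inside the copies, and different pieces account for different vertices. So at most one piece is detached. Every vertex of $H-S$ outside that piece is connected to the core, except possibly $a_o$ and $b_o$ when the detached piece is $K_o$.

If the detached piece is a single vertex, one of its $j$ neighbors is outside $S$ and connects it to the core. If it is $K_o$, one of the $j$ paths avoids $S$ and connects $K_o-S$ to the core. Each of $a_o$ and $b_o$ that is not in $S$ is then connected through an anchor. Hence $H-S$ is connected, and $H$ is $j$-connected.
\end{proof}

The construction takes polynomial time, so Lemmas~\ref{lem:sat} and~\ref{lem:gadget} prove Theorem~\ref{thm:np}.

\end{document}
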